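\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,array,enumitem,hyperref}
\setlist[enumerate,1]{leftmargin=.4in,label=(\roman*)}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\g}{\mathfrak g}
\newcommand{\uq}{U_q(\widehat{\mathfrak g})}
\newcommand{\uqb}{U_q(\mathfrak b_+)}
\newcommand{\Ur}{U^{\mathrm{res}}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bL}{\mathbf L}
\newcommand{\tL}{\widetilde{\mathbf L}}
\newcommand{\bg}{\mathbf g}
\newcommand{\hh}{\mathsf h}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
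\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title[Factorization of Cyclic Representations]{Factorization of Cyclic Representations of $\uq$ over its Borel Subalgebra at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the finite-dimensional irreducible representations $\Omega$ of an untwisted quantum affine algebra at a root of unity of odd order, prime to $n$ for $\mathfrak{sl}_n$ and to $3$ for $E_6$ and $G_2$. We prove that every $\Omega$ satisfies a Borel isomorphism $\Omega\ot\phi\simeq\rho_1\ot\cdots\ot\rho_d$, in which each irreducible factor $\rho_j$ carries one finite singular point of the L-operator and $\phi$ carries none. This extends Weston's factorization of the chiral Potts representation to all ranks and types. The representation $\phi$ can be taken to be a sum of one-dimensional representations if and only if the central character of $\Omega$, which is a rational loop, factorizes in the same way. The factors are then unique up to one-dimensional twists. For $\mathfrak{sl}_n$ we give explicit formulas.
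\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
The chiral Potts model and its higher-rank relatives are built from cyclic representations of quantum affine algebras at $q^N=1$ \cite{BS90,BKMS91,DJMM91}. Baxter's Q-operators come instead from representations of a Borel subalgebra $\uqb$ \cite{BLZ97,HJ12,FH15}. For $\mathfrak{sl}_2$ and generic $q$, representations of the two algebras are linked by a factorization: a Verma module, tensored with a triangular representation, is a product of two q-oscillator representations (see \cite{KT14}).

Weston \cite[Theorem 3.3]{Wes24} found a counterpart for $\mathfrak{sl}_2$ and odd $N$. It is a $\uqb$ isomorphism
\begin{equation}\label{eq:weston}
\Omega_{rs}\ot\varphi\simeq\rho_r\ot\bar\rho_s .
\end{equation}
Here $\Omega_{rs}$ is the $N$-dimensional chiral Potts representation, the cyclic representations $\rho_r,\bar\rho_s$ do not extend to the full algebra, and $\varphi$ is \emph{diagonal}, meaning a direct sum of one-dimensional representations. He raised the problem of extending \eqref{eq:weston} to higher rank \cite[Section 5]{Wes24}.

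Two older papers bear on this problem. Tarasov \cite{Tar93} realized the generic irreducible representations of the $\mathfrak{sl}_n$ monodromy algebra as components of tensor products of $N^{n-1}$-dimensional `simplest' representations. He did so by factorizing a matrix of central elements, the averaged monodromy matrix, and we take this idea from him. Beck and Kac \cite{BK96} showed, for every $\g$, that the central characters of finite-dimensional representations of $\uq$ are rational loops. Neither paper gives an isomorphism such as \eqref{eq:weston} outside type $A$, or for representations that are not generic.

\subsection{Main Results}
Let $\g$ be any complex simple Lie algebra, $G$ its adjoint group, and $q$ a primitive $N$'th root of unity. We assume throughout that
\begin{equation}\label{eq:N}
N\geq3\text{ is odd},\qquad \gcd(N,n)=1\text{ for }\mathfrak{sl}_n,\qquad 3\nmid N\text{ for }E_6,G_2 .
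\end{equation}
All representations are finite-dimensional and of level zero. To an irreducible $\uqb$ representation $M$ we attach a finite set $\Sigma(M)\subset\C^\times\cup\{\infty\}$, which records the singular points of its L-operator, and a rational loop $g_M\in G(\C(t))$.

Let $\Omega$ be any irreducible representation of $\uq$ of dimension greater than one, and let $a_1,\dots,a_d$ be its singular points in any order. Theorem \ref{thm:main} states the following.
\begin{enumerate}
\item There is always a $\uqb$ isomorphism
\[\Omega\ot\phi\simeq\rho_1\ot\cdots\ot\rho_d,\]
where $\rho_j$ is irreducible with $a_j$ as its only finite singular point, and $\phi$ is built from triangular and one-dimensional representations.
\item One can take $\phi$ diagonal if and only if $g_\Omega=g_1\cdots g_d$ with $g_j$ singular only at $a_j$. The $\rho_j$ are then unique up to one-dimensional twists, and $\dim\phi$ is an explicit power of $N$.
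\end{enumerate}
No genericity is assumed. Both statements come from Theorem \ref{thm:factor}, which is a factorization criterion for all irreducible $\uqb$ representations. Proposition \ref{prop:extend} decides which factors extend to the full algebra. In Section \ref{sec:sln} we give explicit formulas for $\mathfrak{sl}_n$, which reduce to \eqref{eq:weston} when $n=2$, and deduce the factorization of transfer matrices. The longer auxiliary proofs are in Appendix \ref{app}.

\subsection{Goals and Motivation}
The isomorphism \eqref{eq:weston} was obtained by a calculation with $N\times N$ matrices, and no such matrices are available for general $\g$. Our goal is to find its cause. We show that it is the factorization of a loop in $G$ according to its singular points. This also explains why the extra factor is diagonal for the chiral Potts representation but has to be triangular for modules of Verma type (Remark \ref{rmk:verma}).

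\subsection{Summary of Notation}\mbox{}
\begin{center}
\begin{tabular}{|m{2.6cm}|m{7.4cm}|m{1.4cm}|}
\hline
{\bf Notation}&{\bf Description}&{\bf Section}\\ \hline\hline
$U$, $U^+$, $\Ur$&$\uqb$, subalgebra of the $e_i$, Lusztig's form&2.1\\ \hline
$\chi$, $\chi_\nu$&one-dimensional $U$ representations&2.1\\ \hline
$V$&a fixed small fundamental representation&2.2\\ \hline
$L$, $\bL$, $\tL$&L-operator, principal form, polynomial form&2.2\\ \hline
$\Sigma(M)$&singular set&2.2\\ \hline
$g_M$, $\cG_D$&loop of $M$, loops singular only in $D$&2.3\\ \hline
$w_M$, $r(M)$&Weyl group element at $\infty$, rank of $1-w_M$&2.3\\ \hline
$M_\Psi$, $S_i(c)$&lowest weight and triangular representations&2.4\\ \hline
\end{tabular}
\end{center}

\section{Cyclic Representations of $\uq$ and $\uqb$}\label{sec:repns}
In this section we collect the published results that we use, define the invariants $\Sigma(M)$ and $g_M$, and construct representations with a prescribed loop.

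\subsection{The Algebras}
Let $\alpha_i$ $(i\in I)$ be the simple roots of $\g$ and $Q\subset P$ its root and weight lattices. Put $\hat I=I\cup\{0\}$ and $\alpha_0=-\theta$, with $\theta$ the highest root. Let $\hh$ be the Coxeter number and $\sigma$ the sum of the fundamental coweights. Short roots have $(\alpha,\alpha)=2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. By \eqref{eq:N} we have $P=2Q+NP$ and $Q\cap NP=NQ$, and the form on $P/NP\simeq Q/NQ$ is nondegenerate. We define $q^{(\lambda,\mu)}$ for $\lambda,\mu\in P$ by this form.

The quantum loop algebra over $\C(v)$ has generators $e_i,f_i$ $(i\in\hat I)$ and $K_\lambda$ $(\lambda\in P)$. With $k_i=K_{\alpha_i}$, the comultiplication is
\[\Delta(e_i)=e_i\ot1+k_i\ot e_i,\quad \Delta(f_i)=f_i\ot k_i^{-1}+1\ot f_i,\quad\Delta(K_\lambda)=K_\lambda\ot K_\lambda.\]
Let $\mathcal A\subset\C(v)$ be the local ring at $v=q$. As in \cite[\S1.9]{BK96}, $\uq$ is the specialization of the $\mathcal A$-algebra that these elements generate. The subalgebra $U=\uqb$ is generated by the $e_i$ and $K_\lambda$, and $U^+$ by the $e_i$ alone. We write $\Ur$ for Lusztig's specialization with divided powers, and always take its modules to be $P$-graded and of type 1.

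The $e_i$ vanish on any one-dimensional $U$ representation $\chi$. We put $\chi_\nu(K_\lambda)=q^{(\lambda,\nu)}$, and say that an operator $x$ has \emph{weight} $\nu\in P/NP$ if $K_\lambda xK_{-\lambda}=q^{(\lambda,\nu)}x$. Our $k_i$ is $z_it_i$ in \cite{Wes24}, and the central elements $z_i$ used there amount to tensoring with some $\chi$.

The algebra $\uq$ is also generated by the $K_\lambda$ and the Drinfeld generators $x^\pm_{i,r}$, $h_{i,m}$, for which we follow \cite{HJ12,FH15}. The subalgebra $U$ contains $x^+_{i,r}$ $(r\ge0)$ and $x^-_{i,r}$ $(r\geq1)$, and $U^+$ contains $h_{i,m}$ $(m\ge1)$. We have
\begin{gather*}
\psi_i(z)=\sum_{m\ge0}\psi_{i,m}z^m=k_i\exp\Big((q_i-q_i^{-1})\sum_{m>0}h_{i,m}z^m\Big),\\
[h_{i,m},x^\pm_{j,r}]=\pm\frac{[m\langle\alpha_j,\alpha_i^\vee\rangle]_{q_i}}{m}x^\pm_{j,r+m},\qquad
[x^+_{i,r},x^-_{i,s}]=\frac{\psi_{i,r+s}}{q_i-q_i^{-1}}\quad(r+s>0).
\end{gather*}

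The universal R-matrix over $\C(v)$ is $\cR=\cR^+\cR^0\cR^-\cK$ \cite{Dam98}, \cite[Section 7]{FH15}. The factor $\cK$ acts as $K_{-\mu}\ot1$ on vectors of weight $\mu$ in the second space. The factor $\cR^\pm$ is an ordered product, over the positive real affine roots $\beta$ whose finite part $\bar\beta$ has sign $\pm$, of series $\sum_nc_{\beta,n}E_\beta^n\ot F_\beta^{(n)}$. Here $c_{\beta,n}\in\mathcal A^\times$, and $E_\beta,F_\beta$ are braid group translates of some $e_i,f_i$. Finally, with $\mathsf B_{ij}(v)=[(\alpha_i,\alpha_j)]_v$,
\begin{equation}\label{eq:R0}
\cR^0=\exp\Big(-\sum_{m>0}\sum_{i,j\in I}\frac{m(v_i-v_i^{-1})(v_j-v_j^{-1})}{v^m-v^{-m}}\,\mathsf B(v^m)^{-1}_{ij}\,h_{i,m}\ot h_{j,-m}\Big).
\end{equation}
The only zeros of $\det\mathsf B(v)$ at roots of unity of odd order are those of $[n]_v$ for $\mathfrak{sl}_n$ and of $[3]_v$ for $E_6,G_2$. Moreover $h_{j,-m}/[m]_{v_j}$ lies in Lusztig's form \cite{CP97}. So by \eqref{eq:N}, $\cR$ specializes with its first leg in $U$ and its second in $\Ur$.

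We use the following facts from \cite[Proposition 1.7, Lemma 2.2]{BK96}. The ordered monomials in the $E_\beta$ and $h_{i,m}$ form a basis of $U^+$. (They span over $\mathcal A$ because the dual basis, read off from $\cR$, lies in Lusztig's form.) Thus $U\simeq U^>\ot U^0\ot U^<$, where $U^0$ is the commutative algebra generated by the $h_{i,m}$ and $K_\lambda$. The roots with $\bar\beta>0$ form a sequence $\beta_1,\beta_2,\dots$. For each $s$ the monomials $E_{\beta_1}^{n_1}\cdots E_{\beta_s}^{n_s}$ span a subalgebra, and $U^>$ is the union of these subalgebras. The same holds for $\bar\beta<0$ and $U^<$. Every $E_\beta^N$ is central. We write $U^>_+,U^<_+$ for the augmentation ideals.

\subsection{L-operators and Singular Sets}
Fix a minuscule fundamental weight $\omega=\omega_{i_0}$. For $E_8,F_4,G_2$ let $\omega=\omega_{i_0}$ be the highest short root instead. Let $V$ be the irreducible $\Ur$ module with highest monomial $Y_{i_0,1}$. Its nonzero weights are the Weyl conjugates of $\omega$, each with multiplicity one. Its weights sum to zero, are distinct modulo $NP$, and satisfy $|\langle\mu,\alpha^\vee\rangle|\le2$ for all roots $\alpha$. For each $i\in\hat I$ some weight has $\langle\mu,\alpha_i^\vee\rangle=-1$, and then $e_iV_\mu=V_{\mu+\alpha_i}\neq0$. In particular the nonzero weights generate $P/NP$.

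The $\ell$-weights of $V$ are monomials $\prod Y_{j,b}^{u_{j,b}}$ with all $b\in q^{\Z}$. On such an $\ell$-weight space $h_{j,-m}/[m]_{q_j}$ has the eigenvalue $m^{-1}\sum_bu_{j,b}b^{-m}$ \cite{FM01,FM02}.

\begin{lemma}\label{lem:borel}
An irreducible $\uq$ representation is irreducible over $U$. The $e_i$ generate $\End V$, and so do the $f_i$.
\end{lemma}
\begin{proof}
We argue as in \cite[Proposition 3.5]{HJ12}. In any representation, $\mathrm{ad}\,h_{i,1}$ and $\mathrm{ad}\,h_{i,-1}$ act on the finite-dimensional span of the $x^\pm_{i,r}$ $(r\in\Z)$ as nonzero multiples of inverse shifts. So those with $r\geq1$ already span it, and $U$ has the same image as $\uq$.

Commuting with $x^+_{i,0}$ then shows that $k_i-k_i^{-1}$ acts as a combination of the $\psi_{i,m}\in k_iU^+$, $m\ge1$. So the image of $U^+$ in $\End V$ contains the $k_i^{-2}$, hence all $K_\lambda$, the weight projectors and the $f_i$. Divided powers of order at least $3$ vanish on $V$, so this image is that of $\Ur$. The statement for the $f_i$ is symmetric.
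\end{proof}

Let $M(z)$ be the twist of $M$ by $e_0\mapsto ze_0$, $f_0\mapsto z^{-1}f_0$. For a $U$ representation $M$ and a $\Ur$ module $W$, let $L^M_W(z)$ be the power series by which $\cR$ acts on $M(z)\ot W$. Then
\begin{equation}\label{eq:mult}
L_W^{M_1\ot M_2}=L_W^{M_1}L_W^{M_2},\qquad L^M_{W_1\ot W_2}=L^M_{W_2}L^M_{W_1},\qquad L^M_{W(b)}(z)=L^M_W(z/b).
\end{equation}
We omit the subscript when $W=V$. The \emph{principal form} of $L=L^M$ is
\begin{equation}\label{eq:first}
\bL(u)=u^{-\sigma}L(u^{\hh})u^{\sigma}=\Big(1+u\sum_{i\in\hat I}(q_i^{-1}-q_i)\,e_i\ot f_i+O(u^2)\Big)\cK,
\end{equation}
where $u^\sigma$ acts on $V$. It commutes with $K_\lambda\ot K_\lambda$ and satisfies
\begin{equation}\label{eq:int}
\bL(u)\,(ue_i\ot1+k_i\ot e_i)=(ue_i\ot k_i+1\ot e_i)\,\bL(u).
\end{equation}
We write $L_{\mu\nu}\in\End(M)[[z]]$ for an entry taking a basis vector of $V_\nu$ to one of $V_\mu$. The operator $\Theta=L\cK^{-1}$ has entries in $U^+[[z]]$.

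\begin{lemma}\label{lem:rational}
(i) If $M$ is irreducible, so is $M(z)\ot V$ for all but finitely many $z$. Moreover $L^M(z)=f(z)\widetilde L^M(z)$, where $f\in1+z\C[[z]]$ and $\widetilde L^M$ is a polynomial matrix with coprime entries.

(ii) For every $U^+$ module $H$ we have $\prod_{k=0}^{N-1}\det_{H\ot V}\Theta(q^kz)=1$.
\end{lemma}
\noindent The proof is in Appendix \ref{app:rational}.

Call a square matrix of rational functions \emph{regular} at a point of $\mathbb P^1$ if some scalar multiple of it is finite and invertible there. A matrix that is regular everywhere is a scalar multiple of a constant matrix, since $PGL$ is affine.

\begin{defn}
Let $M$ be irreducible and let $\tL(u)$ be the principal form of $\widetilde L^M$. The \emph{singular set} $\Sigma(M)\subset\C^\times\cup\{\infty\}$ consists of the values $u^{\hh N}$ at the points $u$ where $\tL$ is not regular. We write $\deg M$ for the degree of the polynomial $\tL(u)$, and $C$ for its leading coefficient.
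\end{defn}
Thus $\infty\notin\Sigma(M)$ means that $C$ is invertible. By \eqref{eq:first}, $\Sigma(M)$ is empty only when $\dim M=1$.

\subsection{The Loop of a Representation}
Let $T\subset B^\pm\subset G$ be the torus and Borel subgroups, and $y_\alpha(\cdot)$ the root subgroups. Let $\cG$ be the group of $g\in G(\C(t))$ that are defined at $t=0$ with $g(0)\in B^-$. Put $\bg(s)=s^{-\sigma}g(s^{\hh})s^\sigma$. We call $g$ regular at $t=s^{\hh}\in\C^\times\cup\{\infty\}$ if the rational map $\bg$ to $G$ is defined at $s$. The conjugation matters only at $\infty$. Let $\cG_D\subset\cG$ be the subgroup of loops regular outside $D$, and write $\cG_a=\cG_{\{a\}}$. Note that $\cG_\emptyset=T$.

For a $\g$ module $\bar W$, let $\Fr\bar W$ be the Frobenius pull-back to $\Ur$ of its evaluation module at $1$ \cite{Lus93,CP97}. This is a tensor functor that multiplies weights by $N$. The $f_i^{(N)}$ act as the Chevalley generators, and elements whose degree in the affine root lattice is not divisible by $N$ act as zero. The $i$'th fundamental $\g$ module is sent to the irreducible module with highest monomial $\prod_{k=0}^{N-1}Y_{i,q^k}$ \cite[Theorem 5.7]{FM02}.

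Let $M$ be irreducible. Since $U$ acts trivially on $\Fr\bar W$, Schur's lemma gives $L^M_{\Fr\bar W}(z)=1\ot g_{\bar W}(z^N)$. By \eqref{eq:mult} and Tannaka duality, the $g_{\bar W}$ come from one $\C[[t]]$-point of the simply connected group. We denote it, and its image in $G$, by $g_M$. Equalities of loops are always meant in $G$.

Let $\bar V$ be the $\g$ module of highest weight $\omega$. Then $\Fr\bar V$ is a subquotient of $\bigotimes_{k=0}^{N-1}V(q^{-k})$, and $G$ is closed in $PGL(\bar V)$. Hence $g_M$ is rational and
\begin{equation}\label{eq:sing}
g_M\in\cG_{\Sigma(M)} .
\end{equation}
For a nonzero weight $\mu$ of $V$, the weight $N\mu$ has multiplicity one in this tensor product. So for nonzero $\mu,\nu$ we have, up to nonzero constants and with suitably ordered products,
\begin{equation}\label{eq:average}
g_M(z^N)_{\mu\nu}=\prod_kL(q^kz)_{\mu\nu},\qquad (g_M(z^N)^{-1})_{\mu\nu}=\prod_k(L(q^kz)^{-1})_{\mu\nu}.
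\end{equation}
Thus $g_M$ is the analogue of the averaged monodromy matrix of \cite{Tar93}, and a Borel version of the central character of \cite{BK96}. If $M$ is a composition factor of a product $M_1\ot\cdots\ot M_k$ of irreducibles, then \eqref{eq:mult} gives
\begin{equation}\label{eq:sub}
g_M=g_{M_1}\cdots g_{M_k},\qquad\Sigma(M)\subset\textstyle\bigcup_j\Sigma(M_j).
\end{equation}
In particular both duals of $M$ have loop $g_M^{-1}$. The loops $g_\chi$ are exactly the elements of $T$.

The loop may miss finite points of $\Sigma(M)$, but it controls the point at infinity completely.

\begin{prop}\label{prop:infty}
Let $M$ be irreducible. Then $\infty\notin\Sigma(M)$ if and only if $g_M$ is regular at $\infty$. In this case $\bg_M(\infty)$ normalizes $T$. Let $w=w_M$ be its class in the Weyl group and put $r(M)=\operatorname{rank}(1-w)$. Then:
\begin{enumerate}
\item The order of $w$ divides $|P/Q|$.
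\item For nonzero weights, $C_{\mu\nu}\neq0$ if and only if $\mu=w\nu$. The operator $J_\nu=C_{w\nu,\nu}K_{-w\nu}$ is invertible, commutes with $U^+$, and has weight $\nu-w\nu$.
\item $\dim\End_{U^+}(M)=N^{r(M)}$.
\end{enumerate}
\end{prop}

The next result extends \cite[Proposition 2.3]{Wes24} to a criterion.

\begin{prop}\label{prop:extend}
For irreducible $M$ the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item for some $\chi$ there are operators $f_i$ on $M\ot\chi$ which, with the $e_i$ and $K_\lambda$, satisfy the Drinfeld--Jimbo relations;
\item $\infty\notin\Sigma(M)$ and $w_M=1$.
\end{enumerate}
\end{prop}
\noindent The proofs are in Appendices \ref{app:infty} and \ref{app:extend}.

\subsection{Representations with a Given Loop}
We need two families of representations. For $i\in\hat I$ and $c\in\C^\times$, the \emph{triangular} representation $S_i(c)$ has basis $|j\rangle$, $j\in\Z/N$, with
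\[e_i|j\rangle=c|j+1\rangle,\qquad e_l=0\ \ (l\ne i),\qquad K_\lambda|j\rangle=q^{j(\lambda,\alpha_i)}|j\rangle .\]
It is irreducible. Only the simple root factor of $\cR^+\cR^0\cR^-$ with index $i$ acts nontrivially on it, so $\Theta$ is a unipotent polynomial and $\Sigma(S_i(c))\subset\{\infty\}$. Its loop is $\mathsf y_i(c')$, where $c'$ is a fixed nonzero multiple of $c^N$ and
\[\mathsf y_i(c')=y_{-\alpha_i}(c')\quad(i\in I),\qquad \mathsf y_0(c')=y_\theta(c't).\]

Next let $\Psi$ be a character of $U^0$ and put $\Psi_i(z)=\Psi(\psi_i(z))$. Let $\lambda_\Psi$ be the linear form on $U$ that equals $\Psi$ on $U^0$ and vanishes on $U^>_+U+UU^<_+$. The \emph{lowest weight} representation is $M_\Psi=U/\{x:\lambda_\Psi(Ux)=0\}$. We call $\Psi$ rational if all $\Psi_i$ are rational. The following is a Borel version of the theory of diagonal modules in \cite{BK96}, with control of the singular set added.

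\begin{prop}\label{prop:lowest}
(i) Let $\Psi,\Psi'$ be rational. Then $M_\Psi$ is finite-dimensional and irreducible, and $M_{\Psi\Psi'}$ is a composition factor of $M_\Psi\ot M_{\Psi'}$. The loop $g$ of $M_\Psi$ takes values in $T$, with $\alpha_i(g(z^N))=\prod_k\Psi_i(q^kz)^{-1}$. Every finite point of $\Sigma(M_\Psi)$ is the $N$'th power of a zero or pole of some $\Psi_i$.

(ii) Every irreducible $M$ with $g_M=1$ is an $M_\Psi$ with $\Psi$ rational.
\end{prop}

\begin{prop}\label{prop:exist}
Let $D\subset\C^\times\cup\{\infty\}$ be a finite set that meets $\C^\times$. Every $g\in\cG_D$ is the loop of an irreducible $M$ with $\Sigma(M)\subset D$.
\end{prop}
\noindent The proofs are in Appendices \ref{app:lowest} and \ref{app:exist}.

\section{Tensor Products and Factorization of $\uqb$ Representations}\label{sec:fact}
We first decompose products of representations with disjoint singular sets. We then determine which representations arise in this way.

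\subsection{Tensor Products}
\begin{thrm}\label{thm:product}
Let $M_1,M_2$ be irreducible with $\Sigma(M_1)\cap\Sigma(M_2)=\emptyset$. Then
\[M_1\ot M_2\simeq M\ot\varphi,\]
where $M$ is irreducible, $\Sigma(M)=\Sigma(M_1)\cup\Sigma(M_2)$, and $\varphi$ is a direct sum of representations $\chi_\nu$. If one factor satisfies Proposition \ref{prop:extend}(b), then $\dim\varphi=1$. If $\infty\notin\Sigma(M)$, then $(\dim\varphi)^2=N^{r(M_1)+r(M_2)-r(M)}$.
\end{thrm}
\begin{proof}
Let $E^+\subset E\subset\mathcal E=\End(M_1\ot M_2)$ be the images of $U^+$ and $U$. With subscripts referring to $M_1,M_2$, put
\[X=\tL_1\cK_1^{-1},\qquad Y=\cK_1\tL_2\cK_2^{-1}\cK_1^{-1}.\]
Then $X(0)=Y(0)=1$, and $XY$ is a scalar multiple of the principal form of $\Theta$ on $M_1\ot M_2$. So $XY$ has entries in $E^+[u]$. Let $Z\subset\mathbb P^1$ be the preimage of $\Sigma(M_2)$ under $u\mapsto u^{\hh N}$. Then $X$ is regular on $Z$, and $Y$ is regular off $Z$.

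\emph{Step 1: $X$ and $Y$ have entries in $E^+[u]$.}
Let them act on $\mathcal E\ot V$, of dimension $R$, by left multiplication. The subspace $H=E^+\ot V$, of dimension $r$, is stable under $XY$. Let $\xi$ span $\bigwedge^rH$, and consider the rational vector function
\[\xi(u)=(\textstyle\bigwedge^rY)\,\xi=\det(XY|_H)\,(\bigwedge^rX^{-1})\,\xi .\]
Let $\ord_p\xi(u)$ be the least order at $p$ of its coordinates. The sum of these orders over $\mathbb P^1$ is minus the degree of the projective curve traced by $\xi(u)$. Put $\eta=\det(XY|_H)^R/\det(XY)^r$. The two expressions for $\xi(u)$ give
\[R\ord_p\xi(u)=\begin{cases}r\ord_p\det Y,&p\notin Z,\\ r\ord_p\det Y+\ord_p\eta,&p\in Z.\end{cases}\]
Hence $R\sum_p\ord_p\xi(u)=\sum_{p\in Z}\ord_p\eta$.

Scalar factors cancel in $\eta$, so we may replace $XY$ by $\Theta$ in its definition. By Lemma \ref{lem:rational}(ii), $\eta$ is a rational function of $z=u^{\hh}$ with $\prod_k\eta(q^kz)=1$. Its total order on $Z$ is therefore zero. So the curve is a point, that is, $Y(u)H=H$. Applying $Y$ to $1\ot V$ proves the claim for $Y$, and the claim for $X=(XY)Y^{-1}$ follows. By \eqref{eq:first}, the terms linear in $u$ give
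\begin{equation}\label{eq:split}
e_i\ot1\in E^+,\qquad k_i\ot e_i\in E^+\qquad(i\in\hat I).
\end{equation}

\emph{Step 2: the decomposition.}
At least one factor is regular at $\infty$. Take $w$, $C$ and $J_\nu$ from Proposition \ref{prop:infty} for that factor. Put $\widehat J_\nu=J_\nu\ot K_{\nu-w\nu}$ if it is $M_1$, and $\widehat J_\nu=1\ot J_\nu$ if it is $M_2$. In both cases $\widehat J_\nu$ is invertible, commutes with every $\Delta(e_i)$, and has weight $\nu-w\nu$.

In the first case, the leading coefficient of $X$ shows that $J_\nu K_{\nu+w\nu}\ot1\in E^+$. Multiplying by $\widehat J_\nu^{-1}$ and $\Delta(K_{\nu-w\nu})$ gives $K_{2\nu}\ot1$. In the second case, the leading coefficient of $Y$ shows that $K_{\nu-w\nu}\ot J_\nu K_{\nu+w\nu}\in E^+$, and we obtain $1\ot K_{2w\nu}$ in the same way.

The weights $2\nu$ generate $P/NP$, and each $K_\lambda^N$ is a scalar on each factor. So the algebra generated by $E$ and the $\widehat J_\nu$ contains all $K_\lambda\ot K_\mu$. By \eqref{eq:split} and Burnside's theorem it is $\mathcal E$.

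Let $M$ be an irreducible subrepresentation of $M_1\ot M_2$. Any product of the $\widehat J_\nu$ maps $M$ onto a subrepresentation isomorphic to some $M\ot\chi_\mu$. The sum of these is stable under $\mathcal E$, so it is the whole space. This proves the decomposition.

The operator $\Theta$ on $M\ot\varphi$ is a direct sum of copies of $\Theta$ on $M$. At each point one of $X,Y$ is regular, so $XY$ is regular exactly where both are. This gives $\Sigma(M)$. If $w=1$, the $\widehat J_\nu$ are scalars, so $E=\mathcal E$ and $\dim\varphi=1$.

\emph{Step 3: the dimension.}
By \eqref{eq:split}, with subscripts denoting weights,
\[\End_{U^+}(M_1\ot M_2)=\bigoplus_\nu\End_{U^+}(M_1)_\nu\ot K_\nu\End_{U^+}(M_2).\]
The left side has dimension $(\dim\varphi)^2\dim\End_{U^+}(M)$. Now use Proposition \ref{prop:infty}(iii).
\end{proof}

\subsection{Factorization}
\begin{thrm}\label{thm:factor}
Let $M$ be an irreducible $U$ representation. Let $D_1,\dots,D_d$ be disjoint finite subsets of $\C^\times\cup\{\infty\}$ whose union contains $\Sigma(M)$. The following are equivalent:
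\begin{enumerate}[label=(\alph*)]
\item $M\ot\varphi\simeq\rho_1\ot\cdots\ot\rho_d$, with $\varphi$ diagonal, $\rho_j$ irreducible and $\Sigma(\rho_j)\subset D_j$;
\item $g_M\in\cG_{D_1}\cdots\cG_{D_d}$.
\end{enumerate}
Each $\rho_j$ is then unique up to replacement by $\chi\ot\rho_j\ot\chi'$ with $\chi,\chi'$ one-dimensional.
\end{thrm}
\begin{proof}
That (a) implies (b) follows from \eqref{eq:sing} and \eqref{eq:sub}. For the converse, let $g_M=g_1\cdots g_d$ with $g_j\in\cG_{D_j}$. We construct $\rho_j$ with loop $g_j$, so by induction we may take $d=2$. We may also enlarge the $D_j$, keeping them disjoint, since Theorem \ref{thm:product} forces $\Sigma(\rho_j)\subset\Sigma(M)$ in any case.

By Proposition \ref{prop:exist} there are irreducible $P_j$ with loop $g_j$ and $\Sigma(P_j)\subset D_j$. Let $P_1',P_2'$ be the duals for which
\[\Hom_U(P_1\ot S\ot P_2,M)=\Hom_U(S,P_1'\ot M\ot P_2'),\]
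and take for $S$ an irreducible subrepresentation of $P_1'\ot M\ot P_2'$. Then $M$ is a quotient of $P_1\ot S\ot P_2$, and $g_S=g_1^{-1}g_Mg_2^{-1}=1$. By Proposition \ref{prop:lowest}, $S=M_\Psi$ with $\Psi$ rational and $\prod_k\Psi_i(q^kz)=1$.

Write $\Psi=\Psi'\Psi''$, where $\Psi''(K_\lambda)=1$ and $\Psi''_i$ collects the zeros and poles $b\in\C^\times$ of $\Psi_i$ with $b^N\in D_2$. Add to $D_1$ the $N$'th powers of the other zeros and poles in $\C^\times$. The function $\prod_k\Psi_i''(q^kz)$ has no zeros or poles in $\C$, so it equals $1$. Hence $M_{\Psi'}$ and $M_{\Psi''}$ both have loop $1$. By Propositions \ref{prop:infty} and \ref{prop:lowest}, their singular sets lie in $D_1$ and $D_2$ respectively.

Now $M$ is a composition factor of $(P_1\ot M_{\Psi'})\ot(M_{\Psi''}\ot P_2)$. It is therefore a composition factor of $\rho_1\ot\rho_2$, for some composition factors $\rho_1,\rho_2$ of the two brackets. By \eqref{eq:sub}, $\rho_j$ has loop $g_j$ and $\Sigma(\rho_j)\subset D_j$. Theorem \ref{thm:product} gives (a).

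For uniqueness, Theorem \ref{thm:product} applied to $\rho_2\ot\cdots\ot\rho_d$ again reduces us to $d=2$. After twisting the second factors, let $M$ be a subrepresentation of both $\rho_1\ot\rho_2$ and $\rho_1'\ot\rho_2'$. By Step 1 above, the corresponding matrices $X,Y$ and $X',Y'$ restrict to $M\ot V$. There $X'^{-1}X$ is proportional to $Y'Y^{-1}$. It is thus regular everywhere and equal to $1$ at $u=0$, so it is a scalar.

Comparing linear terms, we see that the operators $e_i\ot1$ act on $M$ in the same way for both embeddings, and so do the $1\ot k_i^{-1}e_i$. An irreducible $U$ representation is semisimple over $U^+$, because its socle is stable under the $K_\lambda$. Hence $\Hom_{U^+}(\rho_1,\rho_1')\ne0$. A joint eigenvector in this space for conjugation by the $K_\lambda$ is an isomorphism $\rho_1\ot\chi\simeq\rho_1'$. The same argument for the algebra generated by the $k_i^{-1}e_i$ gives $\chi'\ot\rho_2\simeq\rho_2'$.
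\end{proof}

To treat every representation of $\uq$ we need two more facts, proved in Appendices \ref{app:birkhoff} and \ref{app:cancel}. The first says that any loop can be moved into factorizable position. The second says that singularities at $\infty$ cannot cancel.

\begin{lemma}\label{lem:birkhoff}
Let $a_1,\dots,a_d\in\C^\times$ be distinct and let $g\in\cG_{\{a_1,\dots,a_d,\infty\}}$. There is a product $p$ of elements $\mathsf y_i(c)$ such that $gp\in\cG_\infty\cG_{a_1}\cdots\cG_{a_d}$.
\end{lemma}

\begin{lemma}\label{lem:cancel}
Let $M\ot\varphi\simeq\rho_1\ot\cdots\ot\rho_d$, with $M,\rho_j$ irreducible and $\varphi$ diagonal. If $\infty\notin\Sigma(M)$, then $\infty\notin\Sigma(\rho_j)$ for all $j$.
\end{lemma}

By Lemma \ref{lem:borel} and Proposition \ref{prop:extend}, an irreducible $\uq$ representation $\Omega$ is irreducible over $U$, with $\Sigma(\Omega)\subset\C^\times$ and $w_\Omega=1$. Our main result is the following.

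\begin{thrm}\label{thm:main}
Assume \eqref{eq:N}. Let $\Omega$ be any irreducible $\uq$ representation with $\dim\Omega>1$, and let $\Sigma(\Omega)=\{a_1,\dots,a_d\}$ in any order.
\begin{enumerate}
\item There is a $\uqb$ isomorphism
\begin{equation}\label{eq:main}
\Omega\ot\phi\simeq\rho_1\ot\cdots\ot\rho_d
\end{equation}
with $\rho_j$ irreducible and $\Sigma(\rho_j)\cap\C^\times=\{a_j\}$. Here $\phi=\phi_0\ot\varphi$, where $\varphi$ is diagonal and $\phi_0$ is a composition factor of a product of triangular representations $S_i(c)$.
\item There is such an isomorphism with $\phi$ diagonal if and only if $g_\Omega\in\cG_{a_1}\cdots\cG_{a_d}$. Whenever $\phi$ is diagonal, $\Sigma(\rho_j)=\{a_j\}$, the $\rho_j$ are unique up to one-dimensional twists, and
\[\dim\phi=N^{(r(\rho_1)+\cdots+r(\rho_d))/2}.\]
\end{enumerate}
\end{thrm}
\begin{proof}
(i) Take $p$ from Lemma \ref{lem:birkhoff} for $g_\Omega$. Let $\phi_0$ be a composition factor of the corresponding product of representations $S_i(c)$. It has loop $p$, and $\Sigma(\phi_0)\subset\{\infty\}$. By Theorem \ref{thm:product}, $\Omega\ot\phi_0$ is irreducible, and its loop is $g_\Omega p$. Apply Theorem \ref{thm:factor} to it with $D_1=\{a_1,\infty\}$ and $D_j=\{a_j\}$ for $j>1$. Each $a_j$ lies in $\Sigma(\Omega\ot\phi_0)$, and hence in $\Sigma(\rho_j)$ by \eqref{eq:sub}.

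(ii) If $\phi$ is diagonal, Lemma \ref{lem:cancel} gives $\Sigma(\rho_j)=\{a_j\}$. The criterion and the uniqueness are then Theorem \ref{thm:factor}. The dimension follows by iterating Theorem \ref{thm:product}, since $r(\Omega)=0$.
\end{proof}

\begin{rmk}\label{rmk:verma}
Both outcomes in (ii) occur for every $\g$. Lemma \ref{lem:birkhoff}, applied to $(1-t/a)^\lambda$, gives a loop in $\cG_a$ with any prescribed coweight $\lambda$ at $a$, and Proposition \ref{prop:exist} gives a representation with that loop. For fundamental $\lambda$ we regard it as a cyclic analogue of a prefundamental representation. Take such representations at distinct points, with Weyl group elements whose product is $1$. By Theorem \ref{thm:product} and Proposition \ref{prop:extend}, their tensor product is $\Omega\ot\varphi$ with $\Omega$ carrying operators $f_i$.

On the other hand, let $g_\Omega$ be a nonconstant loop in $T$, as for the root-of-unity Verma modules of generic weight. A factorization $g_\Omega=g_1\cdots g_d$ is unique up to constants in $\cG_\emptyset=T$. Conjugating it by $T$ shows that each $g_j$ takes values in $T$. A loop in $T$ with at most one singular point is constant, so no factorization exists. For these $\Omega$ the triangular factor cannot be avoided.
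\end{rmk}

\section{The Case of $\mathfrak{sl}_n$, Transfer Matrices and Q-operators}\label{sec:sln}
\subsection{Explicit Factors for $\mathfrak{sl}_n$}
Let $V=\C^n$ and $\alpha_i=\epsilon_i-\epsilon_{i+1}$, with indices modulo $n$. On the $N^{n-1}$-dimensional space with basis $|m\rangle$, $m=\sum m_i\epsilon_i\in Q/NQ$, put
\[K_\lambda|m\rangle=q^{(\lambda,m)}|m\rangle,\quad A_i|m\rangle=q^{m_{i+1}}|m+\alpha_i\rangle,\quad \bar A_i|m\rangle=q^{-m_{i+1}}|m+\alpha_i\rangle.\]
For $\kappa,\kappa'\in(\C^\times)^n$ we define four representations with these $K_\lambda$:
\[\rho_\kappa(e_i)=\kappa_iA_i,\quad\bar\rho_{\kappa'}(e_i)=\kappa_i'\bar A_i,\quad\Omega_{\kappa\kappa'}(e_i)=\kappa_iA_i+\kappa_i'\bar A_i,\quad\varphi(e_i)=0.\]
We have $A_iA_j=q^{(\alpha_j,\epsilon_i+\epsilon_{i+1})}A_jA_i$, and the same for the $\bar A_i$ with $q^{-1}$. These relations imply the Serre relations already for generic $v$, so $\rho_\kappa$ and $\bar\rho_{\kappa'}$ are $U$ representations. That $\Omega_{\kappa\kappa'}$ is one follows from the next proposition. Up to conventions, the $\rho_\kappa$ are the simplest representations of \cite{Tar93}, and the $\Omega_{\kappa\kappa'}$ are the minimal cyclic representations of \cite{BKMS91,DJMM91}.

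Let $\mathsf b$ be the bilinear form on $Q$ with $\mathsf b(\alpha_i,m)=m_{i+1}$. Then $\mathsf b(m,\alpha_i)=-m_i$ and $\mathsf b(m,l)+\mathsf b(l,m)=-(m,l)$.

\begin{prop}\label{prop:explicit}
For all $\kappa,\kappa'$ the map
\[\cO|m,l\rangle=\sum_{p\in Q/NQ}q^{F(m,l,p)}|m-p,l+p\rangle,\qquad F=-\mathsf b(m,p)-\mathsf b(p,l)-\tfrac12(p,p),\]
is a $\uqb$ isomorphism $\Omega_{\kappa\kappa'}\ot\varphi\to\rho_\kappa\ot\bar\rho_{\kappa'}$.
\end{prop}
\begin{proof}
The map preserves $m+l$, so it commutes with $\Delta(K_\lambda)$. We have
\begin{align*}
F(m+\alpha_i,l,p)-F(m,l,p)&=-p_{i+1},\\
F(m+\alpha_i,l,p+\alpha_i)-F(m,l,p)&=m_i-(\alpha_i,p)-p_{i+1}-l_{i+1}.
\end{align*}
These identities say that $\cO(A_i\ot1)=(A_i\ot1)\cO$ and $\cO(\bar A_i\ot1)=(k_i\ot\bar A_i)\cO$, which gives the intertwining of $e_i$.

Now fix $m+l$ and put $m'=m-p$. Then $F$ is $-2\mathsf b(m',m)$ plus a function of $m$ and a function of $m'$. The matrix of $\mathsf b$ in the basis $\alpha_1,\dots,\alpha_{n-1}$ is triangular with diagonal $-1$, and $N$ is odd. So each block of $\cO$ is a finite Fourier transform between two invertible diagonal matrices.
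\end{proof}

For $n=2$ this is \eqref{eq:weston}, after rescaling and shifting the bases and twisting by one-dimensional representations. The $\rho_\kappa$ are also the factors of much larger representations.

\begin{prop}\label{prop:degree}
Let $M$ be irreducible with $\Sigma(M)=\{a_1,\dots,a_d\}\subset\C^\times$, $\deg M=d$ and $g_M\in\cG_{a_1}\cdots\cG_{a_d}$. Then each factor in Theorem \ref{thm:factor} has the form $\rho_\kappa\ot\chi$, and
\[\dim M=N^{(d(n-1)+n-\gcd(n,d))/2}.\]
\end{prop}
\begin{proof}
In Theorem \ref{thm:product}, one of $X,Y$ is regular at each point of $\mathbb P^1$, so degrees add. Every factor therefore has degree one. By \eqref{eq:first} its leading coefficient has entries proportional to $e_iK_{-\epsilon_i}$ in position $(\epsilon_{i+1},\epsilon_i)$, and no others. By Proposition \ref{prop:infty}, $w$ is the cycle $\epsilon_i\mapsto\epsilon_{i+1}$, and each $e_iK_{-\epsilon_i-\epsilon_{i+1}}$ is invertible and commutes with $U^+$.

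So the $e_i$ obey the same relations as the $A_i$, and $e_i^N$ and $e_0\cdots e_{n-1}$ are nonzero scalars. Applying monomials in $e_1,\dots,e_{n-1}$ to a joint eigenvector of the $K_\lambda$ identifies the factor with some $\rho_\kappa\ot\chi$. Finally $r(\rho_\kappa)=n-1$ and $r(M)=\operatorname{rank}(1-w^d)=n-\gcd(n,d)$, so Theorem \ref{thm:product} gives the dimension.
\end{proof}
When $n\mid d$ this agrees with the dimension in \cite[Theorem 1]{Tar93}.

\subsection{Transfer Matrices}
Let $\g$ be arbitrary again, and take any $\Ur$ module $W$ as the quantum space. Put $T_M(z)=\Tr_ML^M_W(z)$, and define $Q_j=T_{\rho_j}$ for the factors in \eqref{eq:main}.

\begin{prop}
We have $T_\Omega(z)T_\phi(z)=Q_1(z)\cdots Q_d(z)$. If $\phi=\bigoplus\chi$ is diagonal, then $T_\phi$ acts on $W_\mu$ as the constant $\sum_\chi\chi(K_{-\mu})$.
\end{prop}
\begin{proof}
Take traces in \eqref{eq:main} and use \eqref{eq:mult}. On a diagonal representation $L=\cK$.
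\end{proof}
As for the untwisted traces discussed in \cite[Section 4]{Wes24}, this constant can vanish on some weight spaces.

\section{Discussion}
Theorem \ref{thm:main} extends \eqref{eq:weston} from one family of $\mathfrak{sl}_2$ representations to every irreducible representation in every untwisted type, and identifies the exact obstruction to a diagonal extra factor. The size of that factor is governed by the group $P/Q$. For the chiral Potts representation both $w_{\rho_j}$ are the reflection, which accounts for $\dim\varphi=N$ and for the failure of $\rho_r,\bar\rho_s$ to extend. For $E_8,F_4,G_2$ we have $P=Q$. A diagonal $\phi$ in \eqref{eq:main} is then one-dimensional, and every factor carries operators $f_i$ after a twist.

Some questions remain open. We have not treated the orders $N$ excluded by \eqref{eq:N}, or the twisted algebras. Theorem \ref{thm:main} separates distinct singular points only, although Proposition \ref{prop:explicit} shows that further factorization is possible when points coincide. Outside type $A$ our factors are characterized but not given by matrices. It would be useful to have explicit models for them, together with the TQ relations of their Q-operators.

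\appendix
\section{Proofs from Sections \ref{sec:repns} and \ref{sec:fact}}\label{app}

\subsection{Proof of Lemma \ref{lem:rational}}\label{app:rational}
(i) Let $E$ be the $\C(u)$-algebra of operators on $M\ot V$ generated by $\Delta_u(e_i)=ue_i\ot1+k_i\ot e_i$ and $K_\lambda\ot K_\lambda$. After conjugation by $u^\sigma$ this is the image of $U$ on $M(u^{\hh})\ot V$: indeed the conjugated generators are multiples of those for $M\ot V(u^{-\hh})$, and an overall twist does not change the image. Let $\bar E$ be the set of values at $u=0$ of the elements of $E$ that are finite there. It is an algebra with $\dim_\C\bar E=\dim_{\C(u)}E$, and we show that it is $\End(M\ot V)$.

It contains $K_\beta\ot y$ for every $y\in U^+$ of degree $\beta\in Q$. By Lemma \ref{lem:borel} it contains $1\ot K_\lambda$, hence $K_\lambda\ot1$, hence $1\ot\End V$. Given $i$, choose $\mu$ with $\langle\mu,\alpha_i^\vee\rangle=-1$, and $y\in U^+$ of degree $0$ that acts on $V$ as the projector $\pi_\mu$ onto $V_\mu$. Neither $\mu+2\alpha_i$ nor $\mu-\alpha_i$ is a weight, so $e_i^2\pi_\mu=0=\pi_{\mu+\alpha_i}e_i^2$. Thus $u^{-1}\Delta_u(e_i^2y)$ is finite at $u=0$, with a value of the form
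\[(1+q_i^2)\,e_ik_i\ot e_i\pi_\mu+(k_i^2\ot e_i^2)\,y'.\]
Left multiplication by $1\ot\pi_{\mu+\alpha_i}$ removes the second term. So $e_i\ot1\in\bar E$, and $\bar E=\End(M\ot V)$.

The intertwining equations for $L^M$ are linear over $\C(z)$. By absolute irreducibility their solution space has dimension at most one over any extension field. They have the solution $L^M$ over $\C((z))$, which is therefore proportional to a rational one.

(ii) The operators $\cR^\pm$ are unipotent for the weight grading of $V$, so $\det\Theta=\det\cR^0$. In $\prod_k\det\cR^0(q^kz)$ only the terms of \eqref{eq:R0} with $N\mid m$ survive. For such $m$, the trace of $h_{j,-m}/[m]_{q_j}$ on $V$ is $m^{-1}\sum_\mu\dim V_\mu\,\langle\mu,\alpha_j^\vee\rangle=0$. \qed

\subsection{Proof of Proposition \ref{prop:infty}}\label{app:infty}
Let $M$ be any irreducible representation, and put $\mathbf R=\bL^V$. The leading terms of \eqref{eq:int} and of the Yang--Baxter equation give
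\begin{equation}\label{eq:top}
C(e_i\ot1)=(e_i\ot k_i)C,\qquad C_{12}C_{13}\mathbf R_{23}(x)=\mathbf R_{23}(x)C_{13}C_{12}.
\end{equation}
So $C_{\mu\nu}K_{-\mu}$ commutes with $U^+$ and has weight $\nu-\mu$. Its kernel is a subrepresentation, so each entry $C_{\mu\nu}$ is zero or invertible.

We claim that $C_{\mu\nu}\ne0$ for some nonzero $\mu,\nu$. The operator $C_{\mu\nu}K_\nu$ lies in the image of $U^+$, so it commutes with $C_{\mu\nu}K_{-\mu}$. For a nonzero entry this gives $q^{(\nu,\nu)-(\mu,\mu)}=1$. When $V_0\ne0$ the nonzero weights have norm $2$, so $\mu$ and $\nu$ are both zero or both nonzero.

If the claim fails, then $C=1\ot c$ by Schur's lemma, with $0\ne\operatorname{im}c\subset V_0$. By \eqref{eq:top}, $\mathbf R(x)$ preserves $\operatorname{im}c\ot\operatorname{im}c$. For $y\in\operatorname{im}c$, its linear term gives $e_iy\ot f_iy=0$ for every $i$. If $f_iy=0$, then $[2]_{q_i}e_iy=e_if_ie_iy=e_i^2f_iy=0$. So all $e_i$ kill $y$, contrary to Lemma \ref{lem:borel}. This proves the claim. The same proof, with the relations inverted, applies to the leading coefficient of $\tL^{-1}$ at $\infty$.

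Let $\ell,\ell'$ be the orders of the poles of $\tL,\tL^{-1}$ at $\infty$, counted negatively for zeros. Regularity at $\infty$ means $\ell+\ell'=0$. Let $\widetilde\bg$ be the operator on $\Fr\bar V$ induced by the product of the $N$ shifted copies of $\tL$. It is a scalar multiple of $\bg_M(u^N)$. The pole orders of $\widetilde\bg$ and $\widetilde\bg^{-1}$ are at most $N\ell$ and $N\ell'$. By \eqref{eq:average} and the claim, both bounds are attained. So $\tL$ is regular at $\infty$ if and only if $g_M$ is. Assume this from now on.

Let $\zeta$ be a primitive $\hh$'th root of unity. Since $\bg(\zeta s)=\zeta^{-\sigma}\bg(s)\zeta^\sigma$, the element $\bg_M(\infty)$ centralizes the regular element $\zeta^\sigma\in T$, and so normalizes $T$. Centralizers of semisimple elements in the simply connected group are connected. Taking commutators with a lift of $\zeta^\sigma$ therefore embeds $Z_G(\zeta^\sigma)/T$ in the centre of that group. This gives (i). By \eqref{eq:average}, $C_{\mu\nu}^N$ is a nonzero multiple of the $(\mu,\nu)$ entry of $\bg_M(\infty)$, which gives (ii).

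By Schur's lemma, the weight spaces of $\End_{U^+}(M)$ have dimension at most one, and their weights form a subgroup $H\subset P/NP$. By (ii), $H$ contains $\operatorname{im}(1-w)$. Let $\lambda\in P/NP$ be fixed by $w$, and write it as a sum of nonzero weights $\nu$. The product of the corresponding $J_\nu$ has weight zero, so it is a scalar. Each $J_\nu K_{\nu+w\nu}$ lies in the image of $U^+$, and hence so does $K_{2\lambda}$. Thus $H\subset\ker(1-w)^\perp=\operatorname{im}(1-w)$. The order of $w$ is prime to $N$, so this group has $N^{r(M)}$ elements. \qed

\subsection{Proof of Proposition \ref{prop:extend}}\label{app:extend}
Condition (b) is unchanged by a twist. Assume (a) with $\chi$ trivial. The identity $\cR\Delta(f_i)=\Delta^{op}(f_i)\cR$ uses only the commutation relations of $f_i$ with $U$, so it holds on $M\ot V$. Its leading term is $C(1\ot f_i)=(k_i^{-1}\ot f_i)C$. Thus $\cK C$ commutes with all $1\ot f_i$, and $C=\cK^{-1}(c\ot1)$ by Lemma \ref{lem:borel}. Nonzero entries of $C$ are invertible, so (b) follows.

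Assume (b). Then $\End_{U^+}(M)=\C$, so $C=\cK^{-1}(1\ot c)$, where $c\in GL(V)$ preserves weights. By \eqref{eq:top}, $c\ot c$ commutes with each $e_i\ot f_i$, so $ce_ic^{-1}=\zeta_ie_i$ for scalars $\zeta_i$. The element $h_{i_0,1}$ has as its degree the null root $\delta$, and acts on the highest vector of $V$ by a nonzero scalar. So the character of the affine root lattice defined by the $\zeta_i$ is trivial on $\delta$, and it extends to a character of $P$. After twisting $M$ by a square root of this character and rescaling $\tL$, we have $C=\cK^{-1}$.

Let $C'$ be the next coefficient of $\tL$. Choose nonzero weights $\nu$ and $\mu=\nu+\alpha_i$, and let $\varepsilon\ne0$ be the corresponding entry of $e_i$ on $V$. The next term of \eqref{eq:int} gives
\[[K_{-\mu}C'_{\mu\nu},e_j]=\delta_{ij}\,\varepsilon\,(k_i^{-1}-k_i).\]
So $f_i=K_{-\mu}C'_{\mu\nu}/(\varepsilon(q_i-q_i^{-1}))$ has the required weight and commutators. By these relations, the Serre polynomial in $f_i,f_j$ commutes with $U^+$, so it is a scalar. Its weight is $-(\alpha_i+s_i\alpha_j)$. A nonzero sum of two roots is too short to lie in $NQ$, so the scalar is zero. \qed

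\subsection{Proof of Proposition \ref{prop:lowest}}\label{app:lowest}
By the PBW basis, any element of $U$ whose degree in $Q$ is outside the positive cone $Q_+$ lies in $UU^<_+$. So $M_\Psi=U^>m_0$ is graded by $Q_+$, with degree zero part spanned by the class $m_0$ of $1$. Given a nonzero vector, take a component of maximal degree $\beta$. Some element of degree $-\beta$ sends it to $m_0$ and kills the other components. Hence $M_\Psi$ is irreducible.

The form $\lambda_\Psi$ is the specialization of the corresponding form at generic $v$. There $\lambda_{\Psi\Psi'}=(\lambda_\Psi\ot\lambda_{\Psi'})\Delta$ by \cite[Theorem 2.6]{HJ12}, which gives the statement about $M_{\Psi\Psi'}$.

\emph{Dimension.}
At generic $v$, irreducible modules with rational lowest $\ell$-weight have finite-dimensional weight spaces, by \cite[Theorem 3.11]{HJ12} and duality. The rank of the pairing $\lambda_\Psi(xy)$ can only drop on specialization, so the graded pieces of $M_\Psi$ are finite-dimensional.

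Filter $M_\Psi$ by the $\delta$-degree of $U^>$. The finitely many pieces whose degree is a root of $\g$ lie in some fixed step of this filtration. So there is an $s_0$ such that, for $s>s_0$, the vector $E_{\beta_s}m_0$ has filtration degree less than the $\delta$-degree of $\beta_s$. By induction on the filtration, the vectors $E_{\beta_1}^{n_1}\cdots E_{\beta_{s_0}}^{n_{s_0}}m_0$ span $M_\Psi$. Each $E_{\beta_s}^N$ is central and lies in $U^>_+$, so it acts as zero. Hence $\dim M_\Psi<\infty$.

\emph{The loop.}
After a twist we may assume $\Psi(K_\lambda)=1$. Put
\[\mathcal T(z)=(\lambda_\Psi\ot1)\cR(z)=(\Psi\ot1)\cR^0(z).\]
On Frobenius pull-backs $\mathcal T(z)=g(z^N)$, so $g$ takes values in $T$. On the highest vector of the pull-back of the $l$'th fundamental module, $h_{j,-m}/[m]_{q_j}$ acts as $\delta_{jl}N/m$ if $N\mid m$, and as $0$ otherwise. Substituting in \eqref{eq:R0} gives
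\[\alpha_i(g(z^N))=\exp\Big(-N(q_i-q_i^{-1})\sum_{N\mid m}\Psi(h_{i,m})z^m\Big)=\prod_k\Psi_i(q^kz)^{-1}.\]

\emph{Singular points.}
We use the polynomiality argument for the T-series of \cite{FH15,Zha23}. By \eqref{eq:sub} it suffices to treat two cases: all $\Psi_i$ are polynomials, or all $\Psi_i^{-1}$ are. Consider the first. From \eqref{eq:R0},
\[\mathcal T(z)\,x^-_{i,r}=\sum_m\Psi(\psi_{i,m})z^m\,x^-_{i,r-m}\,\mathcal T(z).\]
Let $f(z)$ be the eigenvalue of $\mathcal T$ on the highest vector of $V$, and put $\Pi=L^{M_\Psi}/f$.

By Lemma \ref{lem:rational}, $V(b_1)\ot\cdots\ot V(b_k)$ is irreducible over $U$ for a Zariski dense set of $b$. It is then generated from its highest vector by the $x^-_{i,r}$. So $\mathcal T(z)/\prod_jf(z/b_j)$ acts on it as a polynomial in $z$, of degree bounded independently of $b$. By \eqref{eq:mult}, this says that
\[(\lambda_\Psi\ot1)\big(\Pi_k(z_k)\cdots\Pi_1(z_1)\big)\]
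is a polynomial in $z_1,\dots,z_k$, where $\Pi_j$ acts on the $j$'th copy of $V$. The coefficients of the entries of $\Pi$ generate $\End M_\Psi$, by \eqref{eq:first}. Taking coefficients in all variables but one, we conclude that $\Pi(z)$ is a polynomial.

By Lemma \ref{lem:rational}(ii), $\prod_k\det\Pi(q^kz)$ is a constant times a power of $\prod_kf(q^kz)=\omega(g(z^N))$. A power of the latter is a Laurent monomial in the $\alpha_i(g(z^N))$. So the zeros of $\det\Pi$ lie where claimed. In the second case we use lowest vectors and the $x^+_{i,r}$, for which $\Psi_i^{-1}$ replaces $\Psi_i$. This proves (i).

(ii) If $g_M=1$, then $\cR$ preserves the weights of $\Fr\bar V$ in $M\ot\Fr\bar V$. By uniqueness of the Gauss decomposition, $\cR^\pm=1$ there. On $\Fr\bar V$ the operator $F_\beta^{(n)}$ is conjugate to some $f_i^{(n)}$ by Lusztig's braid operators \cite{Lus93}. It therefore vanishes when $N\nmid n$, and $F^{(N)}_\beta\ne0$. A root $\beta$ of least height with $E_\beta^N\neq0$ on $M$ would thus contribute a nonzero term to $\cR^\pm-1$. So all $E_\beta^N$ vanish on $M$.

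The image of $U^>$ in $\End M$ is that of the subalgebra spanned by the $E_{\beta_1}^{n_1}\cdots E_{\beta_s}^{n_s}$ for some $s$. Modulo the $E_\beta^N$, this subalgebra is finite-dimensional and positively graded. So $U^>_+$ acts nilpotently, and likewise $U^<_+$.

The common kernel of $U^<_+$ is therefore nonzero. It is the space killed by all elements of degree outside $Q_+$, so it is stable under $U^0$. Let $m_0$ be an eigenvector of $U^0$ in it, with character $\Psi$. Then $M=\C m_0\oplus U^>_+M$, so $\lambda_\Psi$ is a matrix coefficient of $M$, and $M\simeq M_\Psi$. There is a nontrivial relation $\sum_{r\ge0}c_rx^+_{i,r}m_0=0$. Applying $x^-_{i,s}$ gives $\sum_rc_r\Psi(\psi_{i,r+s})=0$ for all $s\ge1$, so $\Psi_i$ is rational. \qed

\subsection{Proof of Proposition \ref{prop:exist}}\label{app:exist}
By Proposition \ref{prop:infty} we may add $\infty$ to $D$. Let $R$ be $\C[t]$ with $t-a$ inverted for the finite $a\in D$. Then $\cG_D=\{g\in G(R):g(0)\in B^-\}$.

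Let $\Gamma$ be the group generated by $T(R)$ and the $\mathsf y_i(c)$. This generating set is closed under inversion. Its elements are the loops of representations $M_\Psi$ and $S_i(c)$ with singular set in $D$. By \eqref{eq:sub} it suffices to show that $\Gamma=\cG_D$.

The units of $R$ span $R$. So conjugation by $T(R)$ shows that $\Gamma$ contains $y_{-\alpha_i}(R)$ for $i\in I$, and $y_\theta(tR)$. Suppose that $\gamma,\gamma',\gamma+\gamma'$ are roots and $p,p'\in R$. Then $y_\gamma(\C p)$ and $y_{\gamma'}(\C p')$ generate a closed subgroup of a finite-dimensional unipotent complex group. Its Lie algebra contains the bracket of their generators, so it contains $y_{\gamma+\gamma'}(\C pp')$. Hence $\Gamma$ contains $B^-(R)$, and $y_\alpha(tR)$ for every root $\alpha$.

Let $B_1=\{b\in B^+(R):b(0)=1\}$. It is normalized by $B^+$, and its Weyl conjugates lie in $\Gamma$. Since $G=\bigcup_wB^-wB^+$, the group $\Gamma_1$ generated by all $G(\C)$-conjugates of $B_1$ lies in $\Gamma$. The group $G(\C)\Gamma_1$ contains $T(R)$ and all $y_\alpha(R)$. These generate $G(R)$, because $R$ is Euclidean \cite[\S8]{Ste68}. So $\Gamma_1$ is the kernel of evaluation at $0$, and $\cG_D=B^-(\C)\Gamma_1\subset\Gamma$. \qed

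\subsection{Proof of Lemma \ref{lem:birkhoff}}\label{app:birkhoff}
Let $\cO_a$ be the local ring at $a$. The Iwasawa decomposition and partial fractions give $G(\C(t))=G(\cO_a)\,B^-(\C[t,(t-a)^{-1}])$. Removing the singular points one at a time from the right, we get $g=\gamma_1\cdots\gamma_d$ with $\gamma_j\in\cG_{\{a_j,\infty\}}$.

Let $\mathcal I=\{x\in G(\C[[t^{-1}]]):x(\infty)\in B^+\}$. The Birkhoff decomposition is
\[G\big(\C((t^{-1}))\big)=\bigsqcup_w\cG_\infty\, w\,\mathcal I,\]
with $w$ in the extended affine Weyl group. If $x$ lies in the cell of $w$, then for all but at most one $c$ the element $x\mathsf y_i(c)$ lies in the cell of the shorter of $w$ and $ws_i$ (see \cite{Kum02}). The elements of $\mathcal I$ are regular at $\infty$ in our sense. So are the elements of length zero, since they fix the point $\sigma/\hh$ of the fundamental alcove.

Multiplication by $\mathsf y_i(c)$ with generic $c$ lengthens none of the cells of the $d$ products $\gamma_j\cdots\gamma_d$. For a suitable $i$ it shortens a given one of positive length. So for some product $p$ of such elements we have $\gamma_j\cdots\gamma_dp=p_j\tau_j$ for all $j$, with $p_j\in\cG_\infty$ and $\tau_j\in\cG$ regular at $\infty$. Put $p_{d+1}=p$ and $\tau_{d+1}=1$. Then $g_j=\tau_j\tau_{j+1}^{-1}=p_j^{-1}\gamma_jp_{j+1}$ lies in $\cG_{a_j}$, and $gp=p_1g_1\cdots g_d$. \qed

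\subsection{Proof of Lemma \ref{lem:cancel}}\label{app:cancel}
The product $\tL^{\rho_1}\cdots\tL^{\rho_d}$ is regular at $\infty$. By induction it suffices to deduce that its first factor $\tL=\tL^{\rho_1}$ is regular there.

Let $\cO_\infty$ be the local ring at $u=\infty$, and put $\rho'=\rho_2\ot\cdots\ot\rho_d$. The image of the standard lattice $\rho_1\ot\rho'\ot V\ot\cO_\infty$ under $\tL^{-1}$ is stable under $\End\rho'$. It is a scalar multiple of the image under $\tL^{\rho_2}\cdots\tL^{\rho_d}$, so it is also stable under $\End\rho_1$. Hence
\[\tL^{-1}(\rho_1\ot V\ot\cO_\infty)=\rho_1\ot\Lambda\]
for a lattice $\Lambda\subset V\ot\C(u)$. By the intertwining relations, $\Lambda$ is stable under $K_\lambda$ and $u^{-1}e_i$. So it is graded by weights. For $\mu\ne0$ write its component as $u^{n_\mu}\cO_\infty V_\mu$. Then $n_{\mu+\alpha_i}\ge n_\mu-1$ whenever $\langle\mu,\alpha_i^\vee\rangle=-1$.

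Pass to the $N$-fold product of copies of $V$ and to its subquotient $\Fr\bar V$. With $g=g_{\rho_1}$, we find that $\bg(u^N)^{-1}$ maps the standard lattice, up to a scalar, to a lattice graded by weights with exponents $Nn_\mu$. So $\bg^{-1}$ defines a $T$-fixed point of the affine Grassmannian at $\infty$. That is, $\hat g(s)=\bg(s)s^\lambda$ is defined at $\infty$ for some coweight $\lambda$, and $n_\mu-\langle\mu,\lambda\rangle$ is constant. Hence $\langle\alpha_i,\lambda\rangle\ge-1$ for all $i\in\hat I$.

For a primitive $\hh$'th root of unity $\zeta$ we have $\hat g(\zeta s)=\zeta^{-\sigma}\hat g(s)\zeta^{\sigma+\lambda}$. So $\zeta^{\sigma+\lambda}$ is conjugate to $\zeta^\sigma$, and is regular. Since $\langle\alpha_i,\sigma\rangle\equiv1\pmod\hh$, this excludes $\langle\alpha_i,\lambda\rangle=-1$. Thus $\langle\alpha_i,\lambda\rangle\ge0$ for all $i\in\hat I$, which forces $\lambda=0$. So $g$ is regular at $\infty$, and Proposition \ref{prop:infty} completes the proof. \qed

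\end{document}
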